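# A short proof of the Frenkel–Reshetikhin theorem on the q-Miura map and the q-Virasoro algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frenkel and Reshetikhin computed the Wakimoto image of the central series $\ell(z)$ of $U_q(\widehat{\mathfrak{sl}}_2)$ at the critical level, and its Poisson bracket. We derive both from one rewriting of the RLL relation. At coinciding points this relation makes $\ell(z)$ a single product of currents, and the q-Miura formula becomes the pairing of two dual bases of vertex operators. The same relation gives the q-Virasoro bracket, including its delta terms, without free fields.

## 1. The theorem

Let $q=e^h$ not be a root of unity. Throughout, $x=w/z$. Put

$$\theta_n=\frac{q^n-q^{-n}}{q^n+q^{-n}},\quad \Theta(y)=\sum_{n\in\mathbb Z}\theta_ny^n,\quad \delta(y)=\sum_{n\in\mathbb Z}y^n,\quad g(y)=\exp\sum_{n>0}\frac{\theta_n}{n}y^n .$$

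The series $g$ is called $f$ in [FR].

### The algebra

In the basis $11,12,21,22$ of $\mathbb C^2\otimes\mathbb C^2$, set

$$\sigma=(0,1,-q,0)^{\mathsf t},\qquad \bar\sigma=(0,q^{-1},-1,0),\qquad T=\sigma\bar\sigma,$$

$$r(y)=\frac{1-y}{q-y/q},\qquad \check R(y)=1-r(y)T .$$

The R-matrix of [FR, §4] is $g(y)P\check R(y)$, where $P$ is the flip. For matrices of operators, $A\otimes B$ has entries $A_{ij}B_{kl}$, multiplied in that order.

The level $k$ algebra $U_k$ is generated by the coefficients of $2\times2$ matrices $L^\pm(z)=(l^\pm_{ij}(z))$ of power series in $z^{\pm1}$. Their constant terms are respectively lower and upper triangular, with mutually inverse diagonals. The other relations are

$$\check R(z/w)\,[L^\pm(z)\otimes L^\pm(w)]=[L^\pm(w)\otimes L^\pm(z)]\,\check R(z/w),\tag{1}$$

$$g(xq^{-k})\check R(xq^{-k})\,[L^+(w)\otimes L^-(z)]=[L^-(z)\otimes L^+(w)]\,g(xq^k)\check R(xq^k),\tag{2}$$

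$$T\,[L^\pm(zq^2)\otimes L^\pm(z)]=[L^\pm(z)\otimes L^\pm(zq^2)]\,T=T.\tag{3}$$

In (1) the denominator may be cleared. Relation (2) is expanded in powers of $x$.

Relation (3) says that the quantum determinant is 1. Indeed, by (1) at the pole of $\check R$, its first two members equal $d(z)T$ for some series $d$. Comparing the entries $(12,11)$ and $(12,12)$ gives $d(z)=l_{11}(zq^2)\,(l_{22}-l_{21}l_{11}^{-1}l_{12})(z)$, as in [FR, §5].

Let $\widetilde U_k$ be the completion along the left ideals $J_n$ generated by the coefficients of $z^{-m}$ in $L^-(z)$, $m\ge n$. At $k=-2$ define

$$\ell(z)=\operatorname{tr}\big(\operatorname{diag}(q^{-1},q)\,L^+(zq)L^-(z/q)^{-1}\big).$$

The bracket of central elements $A,B\in\widetilde U_{-2}$ is defined by $[A',B']=\varepsilon\{A,B\}$. Here $A',B'$ are any lifts to level $k=-2+\varepsilon$, with $\varepsilon^2=0$.

### The Wakimoto map

Take $k=-2$. Define $K^\pm,e^\pm,f^\pm$ by $l^\pm_{11}=K^\pm$, $l^\pm_{21}=e^\pm K^\pm$ and $l^\pm_{12}=K^\pm f^\pm$. Put

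$$E(z)=e^+(z/q)-e^-(zq),\qquad F(z)=f^+(zq)-f^-(z/q).$$

Let $b(z)=p_b+b_0\log z-\sum_{n\ne0}b_nz^{-n}/n$, and likewise $c(z)$, be mutually commuting free bosons with

$$[c_n,c_m]=-[b_n,b_m]=n\delta_{n,-m},\qquad [c_0,p_c]=-[b_0,p_b]=1.$$

These are the bosons of [AOS, (3.2)–(3.3)] with their modes rescaled. Normal ordering puts $b_n,c_n$ with $n\ge0$ on the right. Let $\lambda_n$ be central variables with $\{\lambda_n,\lambda_m\}=2h\theta_n\delta_{n,-m}$. Set

$$b_\pm(z)=\pm\Big(hb_0+\sum_{n>0}\frac{q^n-q^{-n}}{n}b_{\pm n}z^{\mp n}\Big),\qquad \Lambda_\pm(z)=\exp\Big(\pm\frac{\lambda_0}2\pm\sum_{n>0}\lambda_{\pm n}z^{\mp n}\Big),$$

$$\mu_\pm(z)=\Lambda_\pm(zq)\Lambda_\pm(z/q),\qquad \Lambda(z)=q^{-1}\Lambda_-(z)\Lambda_+(z)^{-1}.$$

The Wakimoto map $\phi$ is the homomorphism of Awata–Odake–Shiraishi [AOS], composed with the Ding–Frenkel isomorphism [DF]:

$$\begin{aligned}
E(z)&\mapsto\ {:}e^{b_-(z)-(b+c)(z/q)}{:}-{:}e^{b_+(z)-(b+c)(zq)}{:}\,,\\
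F(z)&\mapsto\ \mu_+(z)\,{:}e^{b_+(z)+(b+c)(z/q)}{:}-\mu_-(z)\,{:}e^{b_-(z)+(b+c)(zq)}{:}\,,\\
K^+(zq)&\mapsto\ \Lambda_-(z/q)^{-1}e^{-b_-(z)},\qquad K^-(zq)\mapsto\Lambda_+(zq)^{-1}e^{-b_+(z)}.
\end{aligned}\tag{4}$$

### Statement

**Theorem (Frenkel–Reshetikhin).** Let $s(z)=\Lambda(zq)+\Lambda(z/q)^{-1}$.

**(a)** $\phi(\ell(z))=s(z)$.

**(b)** $\{s(z),s(w)\}=2h\big(\Theta(x)s(z)s(w)+\delta(x/q^2)-\delta(xq^2)\big)$.

**(c)** The coefficients of $\ell(z)$ are central, and in $\widetilde U_{-2}$

$$\{\ell(z),\ell(w)\}=2h\big(\Theta(x)\ell(z)\ell(w)+\delta(x/q^2)-\delta(xq^2)\big).$$

These are Theorem 1, Theorem 2 and formula (1.3) of [FR]. Centrality is due to Reshetikhin and Semenov-Tian-Shansky [RS]. The higher-rank extensions sketched or conjectured in [FR, §§10–11] are not treated here.

### Earlier proofs and what is new

I know two earlier routes to (a).

- The proof in [FR, §§6, 8] uses commutation relations for Gauss coordinates to derive a normally ordered Sugawara formula. It then evaluates a contour integral at three poles and cancels four of the six resulting terms.
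- The shorter argument sketched in [FR, Remark 4] computes only a vacuum matrix element. It relies on centrality and on the generic irreducibility of critical-level Wakimoto modules to know that $\ell(z)$ acts by scalars. These scalars are identified with Harish-Chandra images, for all of type A, in [FJMR, JLM].

In [FR], (c) is inferred from (a) and (b). That inference needs the injectivity of $\phi$ on the centre. Direct R-matrix computations, for the elliptic algebra and its degeneration, give the bracket only up to the delta terms; see [AFRS] and [AFR, §5].

The proof below has two new steps.

1. **A one-term formula for $\ell(z)$** (Lemma 2). With it, (a) follows from one ordinary free-boson contraction. No Sugawara formula, residues, centrality, irreducibility or PBW theorem is needed.
2. **An exact relation between two different lifts of $\ell(z)$** (Lemma 3). Its first-order term is (c). No Drinfeld currents, free fields or injectivity statement is needed.

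Sections 2 and 3 prove the two numbered theorems of [FR]. Section 4 proves (c) and is independent of Section 3. Part (b) was already an elementary check, and we condense the one in [FR]. The only imported result is the existence of $\phi$, which the statement of (a) presupposes.

The Temperley–Lieb form of $\check R$ is standard, and our proof of centrality is the crossing argument of [RS] in that notation. The forms of Lemmas 2 and 3 were suggested by the fused currents of [FJMM, FJM]. No result of those papers is used.

### Conventions on series

Identities in $\widetilde U_k$ are checked on modules where each $L^-(z)v$ is a polynomial in $z^{-1}$. These include all $U_k/J_n$. Formulas (4) are read, as usual, on modules where $b_0+c_0$ is diagonalizable with integer eigenvalues and each vector is killed by all monomials of large degree in the positive modes.

Call $X(z,w)$ *regular* if, for each vector $v$, the powers of $z$ and $w$ in $X(z,w)v$ are bounded below. Normally ordered exponentials are regular, and so are products with every $L^+$ to the left of every $L^-$. On each vector, a regular series has finitely many terms of each total degree. It can therefore be multiplied by any series in $x^{\pm1}$ and evaluated at any nonzero value of $x$.

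If $p(x)X$ is regular for a polynomial $p$ with $p(1)=1$, we write $X|_{w=z}$ for the value of $p(x)X$ at $w=z$. This does not depend on $p$.

## 2. The exchange relation

Put

$$t=q^{k+2},\qquad S(y)=T-r(y),\qquad D(z,z')=\bar\sigma\,[L^+(z)\otimes L^-(z')]\,\sigma .$$

By (3), $(1\otimes L^-(zq))\sigma=(L^-(z/q)^{-1}\otimes1)\sigma$. Also $\bar\sigma(A\otimes1)\sigma=q^{-1}A_{11}+qA_{22}$. Hence at the critical level, where $t=1$,

$$\ell(z)=D(zq,zq).\tag{5}$$

**Lemma 1.** Expanding in nonnegative powers of $x$,

$$L^-(z)\otimes L^+(w)=\frac{g(tx)}{g(x/t)}\;S(t/x)\,[L^+(w)\otimes L^-(z)]\,S(tx).\tag{6}$$

*Proof.* We have $\bar\sigma\sigma=q+q^{-1}$. So $\check R(y)$ is the identity on $\ker\bar\sigma$, and it multiplies $\sigma$ and $\bar\sigma$ by

$$\rho(y)=\frac{qy-q^{-1}}{q-y/q}.$$

Since $\rho(y)\rho(1/y)=1$, we get $\check R(y)^{-1}=\check R(1/y)$. The definitions also give

$$r(y)\,r(q^2/y)=1,\qquad g(y)\,g(q^2y)=\frac{1-y}{1-q^2y}=\frac{r(1/y)}q .$$

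Therefore $\check R(q^2/y)=-S(y)/r(y)$, and

$$g(q^2y)\check R(q^2y)=-\frac{S(1/y)}{q\,g(y)},\qquad \big(g(y/q^2)\check R(y/q^2)\big)^{-1}=-q\,g(y)S(y).$$

Insert these in (2), with $y=x/t$ and $y=tx$ respectively. ∎

## 3. The q-Miura map

In this section $t=1$.

**Lemma 2.** In the realization (4),

$$\ell(z)=E(z)K^-(zq)\,K^+(wq)F(w)\big|_{w=z}.$$

*Proof.* Since $S(1)=T=\sigma\bar\sigma$, equations (5) and (6) give

$$L^-(zq)\otimes L^+(wq)\big|_{w=z}=\ell(z)\,\sigma\bar\sigma.\tag{7}$$

By the definition of $E$ and $F$,

$$E(z)K^-(zq)=e^+(z/q)\,l^-_{11}(zq)-l^-_{21}(zq),$$

$$K^+(wq)F(w)=l^+_{12}(wq)-l^+_{11}(wq)\,f^-(w/q).$$

The product of these two expressions is

$$\big(e^+(z/q),0,-1,0\big)\;[L^-(zq)\otimes L^+(wq)]\;\big(-f^-(w/q),1,0,0\big)^{\mathsf t}.$$

The row is a power series in $z$. On each vector, the column is a polynomial in $w^{-1}$, because $-f^-(w/q)$ is the part of $F(w)$ with nonpositive powers of $w$. So we may set $w=z$ using (7). The row times $\sigma$ is $q$, and $\bar\sigma$ times the column is $q^{-1}$. The result is $\ell(z)$. ∎

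**Proof of (a).** For $i=\pm1$ put

$$V_i(z)={:}e^{b(zq)+c(zq^i)}{:}\,,\qquad V_i^*(z)={:}e^{-b(zq)-c(zq^i)}{:}\,.$$

The contractions of $b$ and $c$ are $-\log(z-w)$ and $\log(z-w)$. Hence

$$V_i^*(z)V_j(w)=\frac{zq-wq}{zq^i-wq^j}\;{:}V_i^*(z)V_j(w){:}\,,\qquad\text{so}\qquad V_i^*(z)V_j(w)\big|_{w=z}=q^{1-i}\delta_{ij}.\tag{8}$$

Since $b_+(z)-b_-(z)=b(zq)-b(z/q)$, formulas (4) read

$$E(z)K^-(zq)=\frac{V_{-1}^*(z)-V_1^*(z)}{\Lambda_+(zq)},\qquad K^+(wq)F(w)=\frac{\mu_+(w)V_{-1}(w)-\mu_-(w)V_1(w)}{q\,\Lambda_-(w/q)}.$$

The only reordering needed here is $q^{b_0}e^{p_b}=q^{-1}e^{p_b}q^{b_0}$, which produces the $q$ in the second denominator. Lemma 2 and (8) now give

$$\phi(\ell(z))=\frac{q^2\mu_+(z)+\mu_-(z)}{q\,\Lambda_+(zq)\Lambda_-(z/q)}=\Lambda(z/q)^{-1}+\Lambda(zq).\qquad∎$$

**Proof of (b).** We have $\{\Lambda(z),\Lambda(w)\}=2h\Theta(x)\Lambda(z)\Lambda(w)$ and $\Theta(y)+\Theta(q^2y)=\delta(q^2y)-\delta(y)$. By the Leibniz rule,

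$$\frac{\{s(z),s(w)\}}{2h}-\Theta(x)s(z)s(w)=\big(\delta(x/q^2)-\delta(x)\big)\frac{\Lambda(zq)}{\Lambda(w/q)}+\big(\delta(x)-\delta(xq^2)\big)\frac{\Lambda(wq)}{\Lambda(z/q)}.$$

The two terms with $\delta(x)$ cancel. In each remaining term, the ratio equals 1 on the support of the delta function. ∎

## 4. The bracket in the centre

A subscript $i$ on $S$ or $\check R$ means that it acts in the tensor factors $i,i+1$. Put $\sigma_1=\sigma\otimes1$ and $\sigma_2=1\otimes\sigma$, and define $\bar\sigma_1,\bar\sigma_2$ likewise.

Checking on the two basis vectors of $\mathbb C^2$ gives $\bar\sigma_1\sigma_2=\bar\sigma_2\sigma_1=-1$. So for $\{i,j\}=\{1,2\}$,

$$S_j(y)\sigma_i=-\check R_i(y)\sigma_j,\qquad \bar\sigma_iS_j(y)=-\bar\sigma_j\check R_i(y).\tag{9}$$

For example, both sides of the first equation equal $-\sigma_j-r(y)\sigma_i$.

**Centrality.** At $t=1$, apply (6), then (9), then (1):

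$$\begin{aligned}
D(z,z)L^+(w)&=\bar\sigma_1S_2(1/x)\,[L^+(z)\otimes L^+(w)\otimes L^-(z)]\,S_2(x)\sigma_1\\
&=\bar\sigma_2\check R_1(1/x)\,[L^+(z)\otimes L^+(w)\otimes L^-(z)]\,\check R_1(x)\sigma_2=L^+(w)D(z,z),\\[4pt]
L^-(w)D(z,z)&=\bar\sigma_2S_1(x)\,[L^+(z)\otimes L^-(w)\otimes L^-(z)]\,S_1(1/x)\sigma_2\\
&=\bar\sigma_1\check R_2(x)\,[L^+(z)\otimes L^-(w)\otimes L^-(z)]\,\check R_2(1/x)\sigma_1=D(z,z)L^-(w).
\end{aligned}$$

The first computation is expanded in $x$ and the second in $1/x$. Thus $\ell(z)$ is central.

The bracket may therefore be computed with any lifts, and they need not be the same for its two arguments. We choose

$$A(z)=D(z,z/t),\qquad B(w)=D(w,wt).$$

**Lemma 3.** If $q^4-t^2$ is invertible, then

$$\begin{aligned}
&\frac{g(x)}{g(t^2x)}A(z)B(w)-\frac{g(t^{-2}x^{-1})}{g(x^{-1})}B(w)A(z)\\
&\qquad=C\Big(\delta(t^2x/q^2)\;\bar\sigma[L^+(z)\otimes L^+(w)]\sigma-\delta(q^2x)\;\bar\sigma[L^-(z/t)\otimes L^-(wt)]\sigma\Big),
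\end{aligned}$$

where

$$C=(q-q^{-1})\,\rho(t^2/q^2)=\frac{(q-q^{-1})(t^2-1)}{q^2-t^2q^{-2}}.$$

*Proof.* We show that the two products on the left are two expansions of one expression.

Put $\nu=(1\otimes\sigma\otimes1)\sigma$ and $\bar\nu=\bar\sigma(1\otimes\bar\sigma\otimes1)$. Applying (9) in the first three or the last three of four tensor factors gives

$$\begin{aligned}
S_2(y)(\sigma\otimes\sigma)&=-\check R_1(y)\nu=-\check R_3(y)\nu,\\
(\bar\sigma\otimes\bar\sigma)S_2(y)&=-\bar\nu\check R_1(y)=-\bar\nu\check R_3(y).
\end{aligned}\tag{10}$$

Apply (6) to the middle two $L$'s in each product. Including their scalar prefactors, the two products become

$$(\bar\sigma\otimes\bar\sigma)\,S_2(1/x)\,[L^+(z)\otimes L^+(w)\otimes L^-(z/t)\otimes L^-(wt)]\,S_2(t^2x)\,(\sigma\otimes\sigma),$$

$$(\bar\sigma\otimes\bar\sigma)\,S_2(t^2x)\,[L^+(w)\otimes L^+(z)\otimes L^-(wt)\otimes L^-(z/t)]\,S_2(1/x)\,(\sigma\otimes\sigma),$$

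expanded in $x$ and in $1/x$ respectively. Use (10) to replace $S_2(1/x)$ by $\check R_1(1/x)$ and $S_2(t^2x)$ by $\check R_3(t^2x)$. Both lines become $\bar\nu(X^+\otimes X^-)\nu$, where by (1)

$$\begin{aligned}
X^+&=\check R(1/x)\,[L^+(z)\otimes L^+(w)]=[L^+(w)\otimes L^+(z)]\,\check R(1/x),\\
X^-&=[L^-(z/t)\otimes L^-(wt)]\,\check R(t^2x)=\check R(t^2x)\,[L^-(wt)\otimes L^-(z/t)].
\end{aligned}$$

It remains to subtract the two expansions. We have

$$\check R(y)=1-qT+\frac{q-q^{-1}}{1-y/q^2}\,T.$$

By (3), the expansion in $x$ minus the expansion in $1/x$ is therefore

$$-(q-q^{-1})\,\delta(q^2x)\,T\quad\text{for }X^+,\qquad (q-q^{-1})\,\delta(t^2x/q^2)\,T\quad\text{for }X^-.$$

The product $X^+\otimes X^-$ is a regular series divided by two linear factors in $x$. Their zeros are distinct by hypothesis. By partial fractions, the required difference is

$$(q-q^{-1})\Big(\delta(t^2x/q^2)\,\bar\nu(X^+\otimes T)\nu-\delta(q^2x)\,\bar\nu(T\otimes X^-)\nu\Big).$$

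From $\bar\sigma_1\sigma_2=\bar\sigma_2\sigma_1=-1$ we get $\bar\nu(X\otimes T)\nu=\bar\nu(T\otimes X)\nu=\bar\sigma X\sigma$. On the support of either delta function, the remaining $\check R$ has argument $t^2/q^2$. It acts on $\bar\sigma$ or $\sigma$ by $\rho(t^2/q^2)$, which proves the formula. ∎

**Proof of (c).** Take $k=-2+\varepsilon$ with $\varepsilon^2=0$, so that $t=1+h\varepsilon$. Lemma 3 applies because $q^4\ne1$. Its two scalar prefactors are $1-2h\varepsilon\sum_{n>0}\theta_nx^{\pm n}$. Since $A$ and $B$ commute modulo $\varepsilon$, its left side is

$$[A(z),B(w)]-2h\varepsilon\,\Theta(x)\,D(z,z)D(w,w).$$

On the right, $C=2h\varepsilon/(q+q^{-1})$, so we may put $t=1$ in the other factors. By (3), both expressions $\bar\sigma[\cdots]\sigma$ then equal $q+q^{-1}$ on the supports of their delta functions. The right side is thus

$$2h\varepsilon\big(\delta(x/q^2)-\delta(xq^2)\big).$$

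Replace $z,w$ by $zq,wq$ and use (5). This is (c). ∎

## 5. The isomorphism

Write $\ell(z)=\sum\ell_mz^{-m}$ and $s(z)=\sum s_mz^{-m}$. Consider formal sums $Q$ of monomials in variables $X_m$, $m\in\mathbb Z$, such that for each $n$ only finitely many monomials avoid all $X_m$ with $m\ge n$. Both $Q(\ell)$ and $Q(s)$ converge in the respective completions.

**Corollary.** The map $\phi\colon Q(\ell)\mapsto Q(s)$ is an isomorphism between the Poisson algebras formed by these elements.

*Proof.* By the theorem it is a surjective Poisson map. Put $a=q^{-1}e^{-\lambda_0}$. Modulo terms of order at least two in the $\lambda_m$ with $m\neq0$,

$$s_0\equiv a+a^{-1},\qquad s_m\equiv(q^ma^{-1}-q^{-m}a)\lambda_m\quad(m\ne0).$$

If $Q\ne0$, its part of lowest order in the $X_m$, $m\ne0$, remains nonzero under this substitution. Hence $Q(s)\ne0$. ∎

## References

[AFR] J. Avan, L. Frappat, E. Ragoucy, *Elliptic deformation of $\mathcal W_N$-algebras*, arXiv:1810.11410.

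[AFRS] J. Avan, L. Frappat, M. Rossi, P. Sorba, *Poisson structures on the center of the elliptic algebra $\mathcal A_{q,p}(\widehat{sl}(2)_c)$*, arXiv:q-alg/9705012.

[AOS] H. Awata, S. Odake, J. Shiraishi, *Free boson realization of $U_q(\widehat{sl_N})$*, Commun. Math. Phys. 162 (1994), 61–83.

[DF] J. Ding, I. Frenkel, *Isomorphism of two realizations of quantum affine algebra $U_q(\widehat{\mathfrak{gl}}(n))$*, Commun. Math. Phys. 156 (1993), 277–300.

[FJM] B. Feigin, M. Jimbo, E. Mukhin, *Evaluation modules for quantum toroidal $\mathfrak{gl}_n$ algebras*, arXiv:1709.01592.

[FJMM] B. Feigin, M. Jimbo, T. Miwa, E. Mukhin, *Branching rules for quantum toroidal $\mathfrak{gl}_n$*, arXiv:1309.2147.

[FJMR] L. Frappat, N. Jing, A. Molev, E. Ragoucy, *Higher Sugawara operators for the quantum affine algebras of type A*, Commun. Math. Phys. 345 (2016), 631–657.

[FR] E. Frenkel, N. Reshetikhin, *Quantum affine algebras and deformations of the Virasoro and $\mathcal W$-algebras*, Commun. Math. Phys. 178 (1996), 237–264; arXiv:q-alg/9505025.

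[JLM] N. Jing, M. Liu, A. Molev, *Quantum Sugawara operators in type A*, arXiv:2212.11435.

[RS] N. Reshetikhin, M. Semenov-Tian-Shansky, *Central extensions of quantum current groups*, Lett. Math. Phys. 19 (1990), 133–142.
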